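# Dynamic Functional Principal Components via a Single Random Harmonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann, Kidziński and Hallin showed that the dynamic Karhunen–Loève expansion of a stationary functional time series converges, that its truncations are optimal, and that its scores can be estimated consistently. We give short, self-contained proofs of all three theorems under their original hypotheses. The series is replaced by a single harmonic, of random frequency and random direction, with the same autocovariances. The expansion then becomes a partition of the sample space, and optimality follows from Bessel's inequality. The argument needs no stochastic integrals, no operator-valued measures and no spectral theory of filtered processes. Consistency follows from one elementary bound on eigenvectors.

**Keywords.** Dimension reduction, dynamic principal components, functional time series, Karhunen–Loève expansion, random harmonic.

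## 1 Introduction

Curves recorded one after another, such as daily pollution profiles, are both infinite-dimensional and serially dependent. Ordinary functional principal components (FPCs) deal with the first feature only. For vector series, Brillinger [1] dealt with the second by diagonalizing the spectral density at each frequency. Hörmann, Kidziński and Hallin [7] carried this over to curves. Their main result says that no reconstruction from $p$ linearly filtered scalar series is more accurate than the one from the first $p$ *dynamic* FPCs. It comes with an inversion formula and a consistency theorem. Later developments include a version for random fields (Kuenzer et al. [9]) and the selection of parsimonious filters (Guo et al. [6]).

The proofs of optimality known to us begin by building a spectral calculus for functional filters. In [7], a filtered series is shown to possess a spectral density operator, in a form that allows filters to be composed. The error is then written as an integrated trace, factorized through an operator square root, and minimized by the theorem on best low-rank approximation. Panaretos and Tavakoli [10] use stochastic integrals against a functional orthogonal-increment process. Van Delft and Eichler [12] and Durand and Roueff [4] reach more general spectra, which we do not consider, by means of operator-valued measures and, in [4], Hilbert modules.

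For the theorems of [7] this calculus can be skipped. A mean squared error depends only on autocovariances, so it may be computed on any sequence having the right ones. We choose a sequence that satisfies $W_{t+\ell}=e^{i\ell\theta}W_t$ along every path and always points along a dynamic eigenvector. Filtering it amounts to summing a Fourier series. This also avoids the condition $\sup_\theta\operatorname{tr}\mathcal F_\theta<\infty$, which enters the proof in [7] through its filter proposition (Appendix A.3 there) but does not follow from the hypotheses of the theorems. For consistency, one direct inequality replaces the quoted perturbation lemma, the continuity of eigenvalues and the argument by contradiction used in [7].

Section 2 illustrates the idea, Section 3 states the theorems, and Section 4 concludes. The proofs are in Appendices A and B. Appendix C lists the textbook facts used and gives an example with unbounded trace.

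Several ingredients are classical. Realizing a given spectrum by one harmonic of random frequency is a textbook device (see Doob [3, Chapter X], and Shinozuka [11] for its use in simulation). Our Lemma 1 is a concrete form of Kolmogorov's isomorphism [8]. Its closest functional counterpart is the isometry of [4], which has the same time domain but takes values in a space of operator-valued transfer functions. The weighting step (A.5) is Ky Fan's [5], and Lemma 3 starts from the usual residual bound for eigenvectors (Davis and Kahan [2]). Our contribution is to carry out dynamic FPC analysis on the harmonic itself, with the eigenvector index as a coordinate of the sample space.

## 2 Illustration of the method

Consider first a single centered curve $X$ whose covariance operator has eigenpairs $(\lambda_k,v_k)$. Give the integer $k$ the mass $\lambda_k$ and put $W(k)=v_k$. Then $W$ has the same second moments as $X$. Its $m$-th Karhunen–Loève term equals $W$ on $\{k=m\}$ and vanishes elsewhere. The error after $p$ terms is therefore the mass of $\{k>p\}$.

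For a time series we add the frequency as a second coordinate. Let $(\lambda_k(\theta),\varphi_k(\theta))$ be the eigenpairs of the spectral density. Give $(\theta,k)$ the mass $\lambda_k(\theta)\,d\theta$ and put $W_t=e^{it\theta}\varphi_k(\theta)$. In the notation of Section 3, Appendix A establishes the following dictionary.

| Time series | Harmonic |
|---|---|
| observation $X_t$ | $W_t$ |
| dynamic score $Y_{mt}$ | $\mathbf 1_{\{k=m\}}e^{it\theta}$ |
| dynamic component $X_{mt}$ | $\mathbf 1_{\{k=m\}}W_t$ |
| competing component $\tilde X_{mt}$ | $\langle W_t,\psi_m(\theta)\rangle\,\upsilon_m(\theta)$ |

The third row gives the inversion formula and the exact truncation error. The fourth shows that, at a given frequency, a competitor has only $p$ directions with which to approximate all the orthonormal vectors $\varphi_k(\theta)$. It can do no better than to keep the $p$ heaviest.

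## 3 Methodology for $L^2$ curves

### 3.1 Notation and setup

Let $H$ be the complex space $L^2([0,1])$, or any separable complex Hilbert space, with inner product linear in its first argument. We write $\|\cdot\|_{\mathcal L}$ and $\|\cdot\|_{\mathcal S}$ for the operator and Hilbert–Schmidt norms, and $L^2_H$ for spaces of square-integrable $H$-valued functions. Integrals in $\theta$ run over $[-\pi,\pi]$. Series over $\mathbb Z$ are limits of symmetric partial sums.

Throughout, $(X_t\colon t\in\mathbb Z)$ is a centered, weakly stationary sequence in $H$ with $E\|X_0\|^2<\infty$. Its autocovariance operators are determined by
$$
E\big[\langle X_s,x\rangle\overline{\langle X_t,y\rangle}\big]=\langle C_{s-t}\,y,x\rangle,\qquad x,y\in H.
$$
As in [7], we assume
$$
\sum_{h\in\mathbb Z}\|C_h\|_{\mathcal S}<\infty. \tag{1}
$$

### 3.2 The spectral density operator

By (1), the series $\mathcal F_\theta:=\frac1{2\pi}\sum_hC_he^{-ih\theta}$ converges uniformly in Hilbert–Schmidt norm. Hence $M:=\sup_\theta\|\mathcal F_\theta\|_{\mathcal L}$ is finite, and termwise integration gives
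$$
\langle C_h\,y,x\rangle=\int e^{ih\theta}\langle\mathcal F_\theta\, y,x\rangle\,d\theta. \tag{2}
$$
Each $\mathcal F_\theta$ is compact and non-negative (Appendix C.1), so
$$
\mathcal F_\theta\, y=\sum_{k\ge1}\lambda_k(\theta)\langle y,\varphi_k(\theta)\rangle\varphi_k(\theta), \tag{3}
$$
with $\lambda_1(\theta)\ge\lambda_2(\theta)\ge\dots\ge0$ and orthonormal $\varphi_k(\theta)$. If $\dim H=d<\infty$, the indices stop at $d$ and we set $\lambda_{d+1}=0$.

The definition of dynamic FPCs in [7] presupposes measurable versions of the $\varphi_k$. We fix any such choice. Then $\lambda_k(\theta)=\langle\mathcal F_\theta\varphi_k(\theta),\varphi_k(\theta)\rangle$ is measurable too.

The admissible filters form the class $\mathcal C$. A sequence $(\psi_\ell\colon\ell\in\mathbb Z)$ in $H$ belongs to $\mathcal C$ if
$$
\psi^N(\theta):=\sum_{|\ell|\le N}\psi_\ell\, e^{i\ell\theta}
$$
converges in $L^2_H([-\pi,\pi])$ to a function $\psi$ with $\sup_\theta\|\psi(\theta)\|<\infty$.

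### 3.3 Dynamic FPCs

Put $\phi_{m\ell}:=\frac1{2\pi}\int\varphi_m(\theta)e^{-i\ell\theta}d\theta$. The Fourier series of $\varphi_m$ converges to $\varphi_m$ in $L^2_H$, so $(\phi_{m\ell}\colon\ell\in\mathbb Z)\in\mathcal C$.

**Definition 1.** The $m$-th *dynamic FPC score* and the $m$-th *dynamic component* are
$$
Y_{mt}:=\sum_{\ell\in\mathbb Z}\langle X_{t-\ell},\phi_{m\ell}\rangle,\qquad X_{mt}:=\sum_{\ell\in\mathbb Z}Y_{m,t+\ell}\,\phi_{m\ell}.
$$

The theorems below are numbered as in the arXiv version of [7].

**Theorem 1 (Inversion formula).** *Both series in Definition 1 converge in mean square, and $X_t=\sum_{m\ge1}X_{mt}$ in mean square.*

**Theorem 2 (Optimality).** *Let $p\ge1$. For $m\le p$, let $(\psi_{m\ell}\colon\ell\in\mathbb Z)$ and $(\upsilon_{m\ell}\colon\ell\in\mathbb Z)$ belong to $\mathcal C$. Then the series*
$$
\tilde Y_{mt}:=\sum_{\ell\in\mathbb Z}\langle X_{t-\ell},\psi_{m\ell}\rangle,\qquad \tilde X_{mt}:=\sum_{\ell\in\mathbb Z}\tilde Y_{m,t+\ell}\,\upsilon_{m\ell}
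$$
*converge in mean square, and*
$$
E\Big\|X_t-\sum_{m=1}^pX_{mt}\Big\|^2=\sum_{m>p}\int\lambda_m(\theta)\,d\theta\le E\Big\|X_t-\sum_{m=1}^p\tilde X_{mt}\Big\|^2. \tag{4}
$$

### 3.4 Estimation and asymptotics

Fix $m$. Let $\hat{\mathcal F}_\theta$ be a self-adjoint Hilbert–Schmidt estimator of $\mathcal F_\theta$ based on $n$ observations. Let $\hat\varphi_m(\theta)$ be a unit eigenvector for its $m$-th largest eigenvalue. (Where there are fewer than $m$ positive eigenvalues, any unit vector may be used.) Both are taken jointly measurable in $\theta$ and the sample. With $\hat\phi_{m\ell}$ denoting the Fourier coefficients of $\hat\varphi_m$, the estimated score is
$$
\hat Y_{mt}:=\sum_{|\ell|\le L}\langle X_{t-\ell},\hat\phi_{m\ell}\rangle.
$$
Define the spectral gap $\alpha_m:=\min\{\lambda_{m-1}-\lambda_m,\ \lambda_m-\lambda_{m+1}\}$, where $\lambda_0:=\infty$. The assumptions of [7] are as follows.

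**Assumption B.1.** $\int E\|\hat{\mathcal F}_\theta-\mathcal F_\theta\|_{\mathcal S}^2\,d\theta\to0$ as $n\to\infty$.

**Assumption B.2.** The gap $\alpha_m$ vanishes at finitely many frequencies at most.

**Assumption B.3.** For some $v\in H$, we have $\langle\varphi_m(\theta),v\rangle\ne0$ almost everywhere.

As in [7], the eigenvectors are oriented so that $\langle\varphi_m(\theta),v\rangle$ and $\langle\hat\varphi_m(\theta),v\rangle$ lie in $[0,\infty)$ for almost all $\theta$.

**Theorem 3 (Consistency).** *Under Assumptions B.1–B.3, there is a sequence $L=L(n)\to\infty$ such that $\sup_tE|\hat Y_{mt}-Y_{mt}|\to0$. In particular, $\hat Y_{mt}\to Y_{mt}$ in probability.*

**Remark 1.** The proof uses B.2 only through the weaker statement that $\alpha_m>0$ almost everywhere.

## 4 Conclusion

As far as second moments are concerned, a functional time series satisfying (1) is a single harmonic along a randomly selected dynamic eigenvector. The dynamic Karhunen–Loève expansion sorts the outcomes by which eigenvector was selected. Its convergence is the countable additivity of a finite measure, and its optimality is Bessel's inequality at a fixed frequency.

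## Appendix A. General methodology and proofs

### A.1 The random harmonic

On $S:=[-\pi,\pi]\times\{1,2,\dots\}$, define a measure and a sequence of $H$-valued functions by
$$
\mu(d\theta\times\{k\}):=\lambda_k(\theta)\,d\theta,\qquad W_t(\theta,k):=e^{it\theta}\varphi_k(\theta).
$$
There is no need to normalize $\mu$. Let $\mathcal V$ be the closure in $L^2_H(\Omega)$ of the finite sums $\sum_tB_tX_t$, where the $B_t$ are bounded operators on $H$.

**Lemma 1.** *There is a linear isometry $T\colon\mathcal V\to L^2_H(\mu)$ such that $T(BX_t)=BW_t$ for all $t$ and all bounded operators $B$. Moreover, $\mu(S)=E\|X_0\|^2<\infty$.*

*Proof.* By (3) and (2),
$$
\int_S\langle W_s,x\rangle\overline{\langle W_t,y\rangle}\,d\mu=\int e^{i(s-t)\theta}\langle\mathcal F_\theta\, y,x\rangle\,d\theta=E\big[\langle X_s,x\rangle\overline{\langle X_t,y\rangle}\big].
$$
(The case $s=t$, $x=y$ has a non-negative integrand and shows that all these integrals exist.) Let $(e_j)$ be an orthonormal basis of $H$. Expanding the squares, we obtain for any finite family $(B_t)$
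$$
E\Big|\sum_t\langle X_t,B_t^*e_j\rangle\Big|^2=\int_S\Big|\sum_t\langle W_t,B_t^*e_j\rangle\Big|^2d\mu .
$$
Summing over $j$ gives $E\|\sum_tB_tX_t\|^2=\int_S\|\sum_tB_tW_t\|^2d\mu$. Thus $T$ is well defined and isometric on finite sums, and it extends to $\mathcal V$ by continuity. The last claim follows from $TX_0=W_0$ and $\|W_0(\theta,k)\|=1$. ∎

### A.2 Functional filters

Functions of $\theta$ are regarded below as functions on $S$.

**Lemma 2.** *Let $(\psi_\ell)$ and $(\upsilon_\ell)$ belong to $\mathcal C$, with limit functions $\psi$ and $\upsilon$. Then $\tilde Y_t:=\sum_\ell\langle X_{t-\ell},\psi_\ell\rangle$ and $\tilde X_t:=\sum_\ell\tilde Y_{t+\ell}\upsilon_\ell$ converge in mean square, $\tilde X_t\in\mathcal V$, and*
$$
T\tilde X_t=\langle W_t,\psi\rangle\,\upsilon. \tag{A.1}
$$
*Furthermore,*
$$
E\Big|\sum_{|\ell|>N}\langle X_{t-\ell},\psi_\ell\rangle\Big|^2\le M\int\|\psi-\psi^N\|^2d\theta. \tag{A.2}
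$$

*Proof.* For measurable $a,b\colon[-\pi,\pi]\to H$, (3) gives
$$
\int_S\|\langle W_t,a\rangle b\|^2d\mu=\int\langle\mathcal F_\theta\, a,a\rangle\|b\|^2d\theta\le M\int\|a\|^2\|b\|^2d\theta. \tag{A.3}
$$
Since $T$ is an isometry and $\mathcal V$ is complete, a sequence in $\mathcal V$ converges whenever its image does.

Fix $x\in H$. Lemma 1, applied to the operators $\langle\cdot,\psi_\ell\rangle x$, and the identity $W_{t-\ell}=e^{-i\ell\theta}W_t$ give
$$
T\Big(\sum_{|\ell|\le N}\langle X_{t-\ell},\psi_\ell\rangle x\Big)=\langle W_t,\psi^N\rangle x\ \longrightarrow\ \langle W_t,\psi\rangle x .
$$
The convergence in $L^2_H(\mu)$ is (A.3) with $a=\psi-\psi^N$ and $b=x$. Taking $\|x\|=1$ shows that $\tilde Y_t$ exists and satisfies (A.2). For every $x$ we then have $\tilde Y_tx\in\mathcal V$ and $T(\tilde Y_tx)=\langle W_t,\psi\rangle x$. Consequently,
$$
T\Big(\sum_{|\ell|\le N}\tilde Y_{t+\ell}\upsilon_\ell\Big)=\langle W_t,\psi\rangle\upsilon^N\ \longrightarrow\ \langle W_t,\psi\rangle\upsilon .
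$$
This time we used (A.3) with the bounded function $a=\psi$ and with $b=\upsilon-\upsilon^N$. ∎

### A.3 Proofs for Section 3.3

*Proof of Theorems 1 and 2.* The series defining $Y_{mt}$, $X_{mt}$, $\tilde Y_{mt}$ and $\tilde X_{mt}$ converge by Lemma 2. By (A.1) and orthonormality,
$$
TX_{mt}=\langle W_t,\varphi_m\rangle\varphi_m=\mathbf 1_{\{k=m\}}W_t .
$$
Therefore
$$
E\Big\|X_t-\sum_{m=1}^pX_{mt}\Big\|^2=\mu\{k>p\}=\sum_{m>p}\int\lambda_m(\theta)\,d\theta. \tag{A.4}
$$
This is the equality in (4). Since $\mu$ is finite, (A.4) tends to zero as $p\to\infty$, which proves Theorem 1.

For the inequality in (4), use (A.1) again to write
$$
R:=T\Big(X_t-\sum_{m=1}^p\tilde X_{mt}\Big)=W_t-\sum_{m=1}^p\langle W_t,\psi_m\rangle\upsilon_m .
$$
Fix $\theta$. Let $P$ be the orthogonal projection onto the span of $\upsilon_1(\theta),\dots,\upsilon_p(\theta)$, and put $w_k:=\|P\varphi_k(\theta)\|^2\in[0,1]$. The squared distance from $W_t(\theta,k)$ to this span is $1-w_k$, so $\|R(\theta,k)\|^2\ge1-w_k$. If $u_1,\dots,u_q$ is an orthonormal basis of the span, Bessel's inequality gives
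$$
\sum_kw_k=\sum_{j=1}^q\sum_k|\langle\varphi_k(\theta),u_j\rangle|^2\le q\le p.
$$
As the $\lambda_k=\lambda_k(\theta)$ are non-increasing,
$$
\sum_k\lambda_k\|R(\theta,k)\|^2\ \ge\ \lambda_p\sum_{k\le p}(1-w_k)+\sum_{k>p}\lambda_k-\lambda_p\sum_{k>p}w_k\ \ge\ \sum_{k>p}\lambda_k. \tag{A.5}
$$
Integrate the two outer terms over $\theta$. The left one becomes $\int_S\|R\|^2d\mu=E\|X_t-\sum_{m\le p}\tilde X_{mt}\|^2$, and (4) follows. ∎

## Appendix B. Large sample properties

The next lemma concerns a single frequency, which we omit from the notation. It controls the direction and the phase of the estimated eigenvector together.

**Lemma 3.** *Suppose that $\|v\|=1$, $\alpha_m>0$, $\beta:=\langle\varphi_m,v\rangle>0$ and $\langle\hat\varphi_m,v\rangle\ge0$. With $\Delta:=\|\hat{\mathcal F}-\mathcal F\|_{\mathcal L}$, we have*
$$
\|\hat\varphi_m-\varphi_m\|\le\frac{8\Delta}{\alpha_m\beta}.
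$$

*Proof.* The left side is at most $2$, and $\beta\le1$. We may thus assume $\Delta<\alpha_m$, so that $\Delta<\lambda_m$. By Weyl's inequality (Appendix C.1), the $m$-th largest eigenvalue $\hat\lambda_m$ of $\hat{\mathcal F}$ is then positive and satisfies $|\hat\lambda_m-\lambda_m|\le\Delta$.

Write $\hat\varphi_m=c\varphi_m+r$ with $r\perp\varphi_m$. On $\varphi_m^\perp$, the spectrum of $\mathcal F$ is at distance at least $\alpha_m$ from $\lambda_m$. Hence
$$
\alpha_m\|r\|\le\|(\mathcal F-\lambda_m)r\|=\|(\mathcal F-\hat{\mathcal F})\hat\varphi_m+(\hat\lambda_m-\lambda_m)\hat\varphi_m\|\le2\Delta .
$$
The number $s:=\langle\hat\varphi_m,v\rangle/\beta=c+\langle r,v\rangle/\beta$ is non-negative, and
$$
\|\hat\varphi_m-s\varphi_m\|\le\|r\|+|c-s|\le2\|r\|/\beta.
$$
Comparing the norms of $\hat\varphi_m$ and $s\varphi_m$ gives $|1-s|\le\|\hat\varphi_m-s\varphi_m\|$. Altogether, $\|\hat\varphi_m-\varphi_m\|\le4\|r\|/\beta\le8\Delta/(\alpha_m\beta)$. ∎

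*Proof of Theorem 3.* Normalize $v$ to unit length. By B.2 and B.3, the function $g(\theta):=\alpha_m(\theta)|\langle\varphi_m(\theta),v\rangle|$ is positive almost everywhere. Put $\varepsilon_n:=E\sum_\ell\|\hat\phi_{m\ell}-\phi_{m\ell}\|^2$. For any $\eta>0$, Parseval's identity and Lemma 3 give
$$
2\pi\varepsilon_n=E\int\|\hat\varphi_m-\varphi_m\|^2d\theta\le4\,\mathrm{Leb}\{g<\eta\}+\frac{64}{\eta^2}\int E\|\hat{\mathcal F}_\theta-\mathcal F_\theta\|_{\mathcal S}^2\,d\theta .
$$
Letting $n\to\infty$ and then $\eta\to0$, we deduce from B.1 that $\varepsilon_n\to0$. Next,
$$
\hat Y_{mt}-Y_{mt}=\sum_{|\ell|\le L}\langle X_{t-\ell},\hat\phi_{m\ell}-\phi_{m\ell}\rangle-\sum_{|\ell|>L}\langle X_{t-\ell},\phi_{m\ell}\rangle .
$$
Apply the Cauchy–Schwarz inequality to the first sum and (A.2) to the second:
$$
E|\hat Y_{mt}-Y_{mt}|\le\Big((2L+1)\,\varepsilon_n\,E\|X_0\|^2\Big)^{1/2}+\Big(M\int\|\varphi_m-\varphi_m^L\|^2d\theta\Big)^{1/2}.
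$$
This bound does not depend on $t$. It tends to zero whenever $L\to\infty$ and $L\varepsilon_n\to0$, for instance when $L=\lfloor(\varepsilon_n+1/n)^{-1/2}\rfloor$. ∎

## Appendix C. Technical results and background

### C.1 Standard facts

Besides elementary Hilbert space geometry and integration theory, we have used three textbook results. The third is needed only for Theorem 3.

1. *Spectral theorem.* A compact self-adjoint operator on $H$ has an orthonormal basis of eigenvectors. Its nonzero eigenvalues are real, have finite multiplicity and can accumulate only at $0$.
2. *Parseval's identity.* If $f\in L^2_H([-\pi,\pi])$ has Fourier coefficients $f_\ell$, its Fourier series converges to $f$ in $L^2_H$, and $\int\|f\|^2d\theta=2\pi\sum_\ell\|f_\ell\|^2$. This is the scalar statement summed over the coordinates of $f$.
3. *Weyl's inequality* [13]. For a compact self-adjoint $A$, let $\lambda_m(A)$ be its $m$-th largest positive eigenvalue, counted with multiplicity, or $0$ if there are fewer than $m$. Then $|\lambda_m(A)-\lambda_m(B)|\le\|A-B\|_{\mathcal L}$ for any two such operators.

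The operator $\mathcal F_\theta$ is Hilbert–Schmidt, hence compact. By (1) and dominated convergence,
$$
0\le\frac1n\,E\Big|\sum_{t=1}^ne^{-it\theta}\langle X_t,x\rangle\Big|^2=\sum_{|h|<n}\Big(1-\frac{|h|}n\Big)e^{-ih\theta}\langle C_hx,x\rangle\ \longrightarrow\ 2\pi\langle\mathcal F_\theta\, x,x\rangle .
$$
So $\mathcal F_\theta$ is non-negative and, $H$ being complex, self-adjoint. This justifies (3).

### C.2 A process with unbounded spectral trace

The following example is not used in the proofs. It shows that (1) does not imply the trace condition mentioned in Section 1.

Let $(e_j)$ be a real orthonormal basis of $L^2([0,1])$, let the $\xi_{j,t}$ be independent standard normal variables, and set
$$
X_t:=\sum_{j\ge1}j^{-3/2}(\xi_{j,t}+\xi_{j,t-1}+\dots+\xi_{j,t-j+1})\,e_j .
$$
Then $E\|X_t\|^2=\sum_jj^{-2}<\infty$ and $C_he_j=j^{-3}(j-|h|)_+\,e_j$. For $h\ne0$ we get $\|C_h\|_{\mathcal S}^2\le\sum_{j>|h|}j^{-4}\le|h|^{-3}$, so (1) holds. However, $\mathcal F_0e_j=e_j/(2\pi j)$, and thus $\operatorname{tr}\mathcal F_0=\infty$. The partial sums $\sum_{j\le J}\langle\mathcal F_\theta e_j,e_j\rangle$ are continuous in $\theta$, so the trace is not essentially bounded either.
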